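\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\blacksquare$\medskip}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rad}{^{\rm rad}}

\title{\bf Spectral distance and holonomy, on the circle and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A covariant Dirac operator defines a spectral distance $d$ on the states of the endomorphism algebra of a vector bundle. On the circle we determine $d$ for every rank $n$, every connection and every pair of states, as the minimum of a trace-norm functional over the commutant of the holonomy. The known trace formula for two points of one fiber turns out to be false for $n\geq3$. We correct it and find the optimal bound on its error. The distance between pure states is always expressible by radicals if and only if $n\leq2$, and on a single fiber if and only if $n\leq3$. On an arbitrary compact base we determine the connected components of $d$, and $d$ itself up to Lipschitz equivalence. It equals the Carnot--Carath\'eodory distance $d_H$ exactly when the holonomy is scalar. For every connection, however, $d_H$ is the limit of the spectral distances of the symmetric powers of the bundle.
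\end{abstract}

\section{Introduction}

A spectral triple $(\mathcal A,\mathcal H,D)$ turns the state space of $\mathcal A$ into a metric space, with possibly infinite distances, through Connes' formula \cite{C89}
\begin{equation}\label{dist}
d(\varphi,\psi)=\sup\{\psi(a)-\varphi(a)\;;\ a=a^*\in\mathcal A,\ \norm{[D,a]}\leq1\}.
\end{equation}
For the functions on a spin manifold $M$ this gives the geodesic distance. For matrix-valued functions and a Dirac operator coupled to a gauge field, the pure states form a bundle $P\to M$ with fiber $\cc P^{n-1}$. The gauge field gives $P$ a second metric, the horizontal distance $d_H$, and Connes suggested that the two coincide \cite{C96}.

Martinetti proved in \cite{M06} that $d\leq d_H$, with equality for trivial holonomy, and gave a counterexample to equality over the circle. In \cite{M08} he treated all connections over the circle. That paper shows that the connected components of $d$ are tori (Prop.~3.4), and for $n=2$ it expresses $d$ as a maximum over a triangle (Prop.~4.5). For arbitrary $n$ it states that the distance between two points of the same fiber is the trace norm of an explicit matrix (Prop.~5.2). These results are surveyed in \cite[\S5]{M16}. To our knowledge they have not been improved since. In particular, for $n\geq3$ no formula was available between different fibers.

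We use the point of view of minimal flows, which writes \eqref{dist} as an infimum. It was developed for matrices in \cite{NG,CGNT}, for connection graphs in \cite{RKMC}, and for general spectral triples by D'Andrea and Martinetti \cite{DM}. On the circle the flow problem becomes finite dimensional, as it does for the classical Kantorovich distance \cite{CM}.

Section 2 fixes the notation. Section 3 holds on any compact base. There we show that:

-- the components of $d$ are bundles whose fibers are products of Stiefel manifolds modulo a phase, and on each of them $d$ is Lipschitz equivalent to a Riemannian distance (proposition \ref{comp});

-- $d=d_H$ if and only if the holonomy is scalar, while Connes' statement is always true in the classical limit (propositions \ref{two} and \ref{limit}).

\noindent Section 4 contains the main result, proposition \ref{main}, which gives the distance between any two states over the circle. Proposition \ref{pure} is its explicit form for pure states. Section 5 restricts to one fiber, where we disprove and correct \cite[Prop.~5.2]{M08}. Section 6 shows that the minimization in our formula cannot be replaced by an expression in radicals, except in the low ranks where we carry it out.

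\section{Two distances on the bundle of pure states}

Let $M$ be a closed connected Riemannian spin manifold, with distance $d_M$. Let $E\to M$ be a Hermitian bundle of rank $n$ with a unitary connection $\nabla$. The algebra $\mathcal A=C^\infty(M,\operatorname{End}E)$ acts on $E$-valued spinors and $D$ is the twisted Dirac operator, so that
\begin{equation}
L(a):=\norm{[D,a]}=\sup_{x\in M}\Big\|\sum_\mu\gamma^\mu\otimes\nabla_{e_\mu}a\,(x)\Big\|,
\end{equation}
where $(e_\mu)$ is an orthonormal basis of $T_xM$. For trivial $E$ this is the gauge fluctuation of \cite{M06,M08}. States are those of the $C^*$-completion of $\mathcal A$. The pure ones form the projective bundle $\pi:P\to M$: a unit vector $v\in E_x$ gives the state $a\mapsto\langle v,a(x)v\rangle$, which we also denote by $v$. We write $\norm{\cdot}_1$ for the trace norm.

The distance $d_H(p,q)$ is the infimum of the lengths, measured on $M$, of the Lipschitz horizontal paths from $p$ to $q$. Let $g_\lambda$ be the Riemannian metric on $P$ which is the orthogonal sum of the metric of $M$ on horizontal vectors and $\lambda^2$ times the Fubini--Study metric on vertical ones. The latter is normalized so that distance is angle. We write $d_P$ for the distance of $g_1$.

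The anticommutator of $\gamma(X)\otimes1$ with $\sum\gamma^\mu\otimes\nabla_{e_\mu}a$ is $2\otimes\nabla_Xa$. Hence $\norm{\nabla_Xa}\leq|X|L(a)$. If $T$ is the parallel transport along a path of length $\ell$ from $x$ to $y$, it follows that
\begin{equation}\label{transp}
\norm{T^*a(y)T-a(x)}\leq\ell\,L(a).
\end{equation}
This estimate, and the use of scalar functions in \eqref{dist}, give the known bounds
\begin{equation}\label{bounds}
d_M(\pi p,\pi q)\leq d(p,q)\leq d_H(p,q).
\end{equation}

\section{Connected components}

\subsection{Connected points}

Fix $x\in M$ and let $\mathcal B\subset\operatorname{End}E_x$ be the linear span of the holonomy group. It is a unital $*$-algebra. Evaluation at $x$ identifies the parallel elements of $\mathcal A$ with the commutant $\mathcal B'$. Estimates of the following type are the usual way to prove that a spectral distance is finite, see \cite{R98}.

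\begin{lemma}\label{poinc}
There is $\Lambda>0$ such that every $a\in\mathcal A$ satisfies $\norm{a-a_0}\leq\Lambda L(a)$ for some parallel $a_0$.
\end{lemma}

\begin{proof}
Choose finitely many loops at $x$, of length at most $\ell$, whose holonomies $h_j$ span $\mathcal B$. The seminorm $\max_j\norm{[h_j,b]}$ on $\operatorname{End}E_x$ has kernel $\mathcal B'$. Since the dimension is finite, $\operatorname{dist}(b,\mathcal B')\leq C\max_j\norm{[h_j,b]}$ for some $C$. By \eqref{transp} there is then a parallel $a_0$ with $\norm{a(x)-a_0(x)}\leq C\ell L(a)$. Applying \eqref{transp} to $a-a_0$ along minimal geodesics gives the claim with $\Lambda=C\ell+\operatorname{diam}M$.
\end{proof}

Write $\Con(v)$ for the set of pure states at finite distance from $v\in E_x$. Decompose $E_x=\bigoplus_j\cc^{n_j}\otimes\cc^{\mu_j}$ so that $\mathcal B=\bigoplus_jM_{n_j}(\cc)\otimes1$. Let $k_j$ be the rank of the $j$th component of $v$, viewed as an $n_j\times\mu_j$ matrix.

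\begin{proposition}\label{comp}
{\rm(i)} Two states are at finite distance if and only if they agree on the parallel elements. In that case $d(\varphi,\psi)\leq\Lambda\norm{\varphi-\psi}$.

{\rm(ii)} $\Con(v)$ is the subbundle of $P$ obtained by parallel transport of the orbit of $v$ under the unitary group of $\mathcal B$. Its fiber is
\[
\Big(\prod_jU(n_j)/U(n_j-k_j)\Big)\Big/U(1).
\]

{\rm(iii)} There is $c>0$ such that $c\,d_P\leq d\leq(1+2\Lambda)\,d_P$ on every component.
\end{proposition}

\begin{proof}
(i) If a parallel element separates the two states, its multiples show that $d=\infty$. Otherwise apply lemma \ref{poinc}.

(ii) By \eqref{bounds}, $\Con(v)$ is stable under parallel transport, so it suffices to consider $w\in E_x$. If $w=uv$ with $u\in\mathcal B$ unitary, then $v$ and $w$ agree on $\mathcal B'$. Conversely, if they agree on $\mathcal B'$, then $\norm{bv}=\norm{bw}$ for all $b\in\mathcal B'$. The map $bv\mapsto bw$, extended by zero on $(\mathcal B'v)^\perp$, is a partial isometry in $\mathcal B''=\mathcal B$. As $\mathcal B$ is finite dimensional, it extends to a unitary of $\mathcal B$. Finally, the stabilizer in $U(n_j)$ of a matrix of rank $k_j$ is $U(n_j-k_j)$.

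(iii) Let $p,q$ be in one component and join them by a minimal $g_1$-geodesic. Transport $q$ back along its projection, to a point $q'$ in the fiber of $p$. Then $d(q,q')\leq d_P(p,q)$ by \eqref{bounds}. Parallel transport is an isometry of the fibers, so the angle between $p$ and $q'$ is at most $d_P(p,q)$. By (i), $d(p,q')\leq2\Lambda d_P(p,q)$.

For the lower bound, embed $M$ in some $\rr^N$, and $E$ isometrically in a trivial bundle. The coordinates of $M$ and the compressions to $E$ of constant Hermitian matrices give finitely many $a_i\in\mathcal A$ such that $p\mapsto(p(a_i))_i$ is a smooth embedding of the compact manifold $P$. Such an embedding is bi-Lipschitz for $d_P$, and $|p(a_i)-q(a_i)|\leq L(a_i)d(p,q)$.
\end{proof}

For abelian holonomy all $n_j$ equal $1$, and over the circle we recover the tori of \cite{M08}. At the other extreme, $d$ is finite on all of $P$ exactly when the holonomy is irreducible. Thus for holonomy $SO(n)$, $n\geq3$, there is a single component, although no horizontal leaf is dense.

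\subsection{Comparison with the horizontal distance}

\begin{proposition}\label{two}
If $v$ is a common eigenvector of the holonomy group, then $d(v,\cdot)=d_H(v,\cdot)$. Otherwise $d(v,q_i)/d_H(v,q_i)\to0$ for some sequence $q_i\neq v$ in $\Con(v)$. In particular, $d=d_H$ if and only if the holonomy group consists of scalars.
\end{proposition}

\begin{proof}
In the first case $\Con(v)$ has one point in each fiber. This point is reached by lifting a minimal geodesic, so \eqref{bounds} is an equality. Outside $\Con(v)$ both distances are infinite.

In the second case $\Con(v)\cap\pi^{-1}(x)$ is connected and is not a point, so it contains a sequence $q_i\to v$ with $q_i\neq v$. In a frame where the connection form vanishes at $x$, a short loop of length $\ell$ at $x$ has holonomy $1+O(\ell^2)$. Hence $d_H(v,q_i)\geq c'\sqrt{d_P(v,q_i)}$ for some $c'>0$ and all large $i$. On the other hand $d(v,q_i)\leq(1+2\Lambda)d_P(v,q_i)$.
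\end{proof}

Now let $E_k=\operatorname{Sym}^kE$, with the induced connection. Let $d_k(v,w)$ be the spectral distance of $E_k$ between $v^{\otimes k}$ and $w^{\otimes k}$, so that $d_1=d$. We use Berezin quantization in each fiber, as is done for the fuzzy sphere in \cite{R04,DLV}.

\begin{proposition}\label{limit}
For every connection and all $p,q\in P$, the sequence $d_k(p,q)$ is nondecreasing and tends to $d_H(p,q)\in[0,\infty]$.
\end{proposition}

\begin{proof}
The map $v\mapsto v^{\otimes k}$ preserves horizontal paths, so $d_k\leq d_H$. Compressing $a\otimes1$ to the parallel subbundle $E_{k+1}\subset E_k\otimes E$ does not increase $L$ and preserves the values on tensor powers. Hence $d_k\leq d_{k+1}$.

Let $f\in C^\infty(P,\rr)$ have horizontal gradient of norm at most $1$. Set
\[
Q_kf(y)=\operatorname{rk}(E_k)\int_{\pi^{-1}(y)}f(w)\,(ww^*)^{\otimes k}\,dw,
\]
where $dw$ is the invariant probability measure. Schur's lemma gives $Q_k1=1$. Differentiating in a parallel frame along a curve gives $\nabla_XQ_kf=Q_k(X^Hf)$, where $X^H$ is the horizontal lift of $X$. Therefore
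\[
\sum_\mu\gamma^\mu\otimes\nabla_{e_\mu}Q_kf=\operatorname{rk}(E_k)\int\Big(\sum_\mu(e_\mu^Hf)(w)\,\gamma^\mu\Big)\otimes(ww^*)^{\otimes k}\,dw .
\]
The bracket lies between $-1$ and $1$, so $L(Q_kf)\leq1$. The probability density $\operatorname{rk}(E_k)|\langle v,w\rangle|^{2k}$ concentrates at $v$, so the value of $Q_kf$ on $v^{\otimes k}$ tends to $f(v)$. Thus $\ell:=\lim d_k(p,q)\geq f(q)-f(p)$.

This applies to every smooth $f$ that is $1$-Lipschitz for some $g_\lambda$. So all the $g_\lambda$-distances from $p$ to $q$ are at most $\ell$, which we may assume finite. Parametrize minimal $g_\lambda$-geodesics on $[0,1]$ at constant speed. Their horizontal speed is at most $\ell$ and their vertical $g_1$-speed is at most $\ell/\lambda$. As $\lambda\to\infty$, a subsequence converges uniformly, with weak$^*$ convergence of the derivatives, to a horizontal path of length at most $\ell$. Hence $d_H(p,q)\leq\ell$.
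\end{proof}

\section{Spectral distance on the circle}

From now on $M=\rr/2\pi\mathbb Z$. Let $T_t$ be the parallel transport from $0$ to $t\in\rr$, and let $U=T_{2\pi}$ be the holonomy. We replace $a$ by $T_t^*a(t)T_t$. The elements of $\mathcal A$ become the smooth maps $a:\rr\to\operatorname{End}E_0$ such that
\begin{equation}\label{twist}
a(t+2\pi)=U^*a(t)U,
\end{equation}
and $L(a)=\sup\norm{\dot a}$. Mollification preserves \eqref{twist} and does not increase $L$. We may therefore allow Lipschitz maps in \eqref{dist}.

\subsection{Arbitrary states}

Given two states, write $(\psi-\varphi)(a)=\int_{[0,2\pi)}\Tr(a\,d\mu)$, where $\mu$ is a measure with values in the Hermitian matrices. Put $F(t)=\mu([0,t])$ and $\bar\mu=\mu([0,2\pi))$.

\begin{proposition}\label{main}
For every connection and all states $\varphi,\psi$,
\begin{equation}\label{mainf}
d(\varphi,\psi)=\min\Big\{\int_0^{2\pi}\norm{Z-F(t)}_1\,dt\;;\ Z=Z^*,\ Z-U^*ZU=\bar\mu\Big\},
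\end{equation}
where $\min\emptyset=\infty$. A finite distance is attained by a Lipschitz element.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the space of Hermitian matrices commuting with $U$. Conjugation by $U$ is an orthogonal map of the Hermitian matrices, so $Z\mapsto Z-U^*ZU$ has kernel $\mathcal C$ and range $\mathcal C^\perp$. If $\bar\mu\notin\mathcal C^\perp$, a constant $a\in\mathcal C$ separates the states and both sides are infinite.

Otherwise let $Z$ be a solution. By \eqref{twist}, $\Tr(\bar\mu\,a(2\pi))=\Tr\big(Z(a(2\pi)-a(0))\big)$. An integration by parts then gives
\begin{equation}\label{parts}
(\psi-\varphi)(a)=\Tr(\bar\mu\,a(2\pi))-\int_0^{2\pi}\Tr(F\dot a)\,dt=\int_0^{2\pi}\Tr\big((Z-F)\dot a\big)\,dt .
\end{equation}
This proves ``$\leq$'' in \eqref{mainf}.

The right-hand side of \eqref{mainf} is the $L^1$ distance $\delta$ from $Z-F$ to the finite dimensional space $\mathcal C$ of constant functions. In particular the minimum exists. By the Hahn--Banach theorem there is a Hermitian $g\in L^\infty$ with
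\[
\norm{g(t)}\leq1,\qquad\int_0^{2\pi}g\in\mathcal C^\perp,\qquad\int_0^{2\pi}\Tr\big((Z-F)g\big)=\delta .
\]
Choose a Hermitian $b$ with $U^*bU-b=\int_0^{2\pi}g$. Then $a(t)=b+\int_0^tg$ extends by \eqref{twist} to a $1$-Lipschitz map on $\rr$, and \eqref{parts} gives $(\psi-\varphi)(a)=\delta$.
\end{proof}

For $n=1$ this is the median formula for the Kantorovich distance on the circle \cite{CM}.

\subsection{Pure states}

Decompose a unit vector $v\in E_0$ along the eigenspaces of $U$:
\[
v=\sum_{j=1}^mr_je_j,\qquad r_j>0,\qquad Ue_j=e^{2i\theta_j}e_j,
\]
with unit vectors $e_j$ and distinct eigenvalues. Thus $m\leq n$. By proposition \ref{comp}, $\Con(v)$ consists of the states
\[
T_\tau w,\qquad 0\leq\tau<2\pi,\qquad w=\sum_jr_je^{2i\phi_j}e_j .
\]
Put $\theta_{jl}=\theta_j-\theta_l$ and $\phi_{jl}=\phi_j-\phi_l$. Let $S,S'$ be the real symmetric $m\times m$ matrices with zero diagonal and off-diagonal entries
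\begin{equation}\label{S}
S_{jl}=r_jr_l\frac{\sin\phi_{jl}}{\sin\theta_{jl}},\qquad
S'_{jl}=r_jr_l\frac{\sin(\phi_{jl}+\theta_{jl})}{\sin\theta_{jl}} .
\end{equation}

\begin{proposition}\label{pure}
In every rank,
\begin{equation}\label{puref}
d(v,T_\tau w)=\min_{z\in\rr^m}\Big\{\tau\,\norm{S'+\diag(z_j+r_j^2)}_1+(2\pi-\tau)\,\norm{S+\diag(z_j)}_1\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Here $F=-vv^*$ on $[0,\tau)$ and $F=\bar\mu=ww^*-vv^*$ on $[\tau,2\pi)$. On the second interval $Z-F=U^*ZU$. So the integral in \eqref{mainf} is $\tau\norm{Z+vv^*}_1+(2\pi-\tau)\norm Z_1$.

Compression to $V=\operatorname{span}(e_j)$ preserves the constraint and increases neither norm, so we may take $Z$ supported in $V$. The constraint leaves $z_j=Z_{jj}$ free. For $j\neq l$ it reads $(1-e^{-2i\theta_{jl}})Z_{jl}=r_jr_l(e^{2i\phi_{jl}}-1)$, which gives
\[
Z_{jl}=e^{i(\phi_{jl}+\theta_{jl})}S_{jl},\qquad(Z+vv^*)_{jl}=e^{i\phi_{jl}}S'_{jl}.
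\]
Conjugation by diagonal unitaries removes the phases.
\end{proof}

\subsection{The case of a $\cc P^1$ fiber}

For $m=1$, formula \eqref{puref} gives $\min(\tau,2\pi-\tau)$. For $m=2$, put $h=r_1^2-r_2^2$, $A=2|S'_{12}|$ and $B=2|S_{12}|$.

\begin{proposition}\label{snell}
If $m=2$, then
\begin{equation}\label{snellf}
d(v,T_\tau w)=\min_{s\in\rr}\Big\{\tau\sqrt{(h-s)^2+A^2}+(2\pi-\tau)\sqrt{s^2+B^2}\Big\}.
\end{equation}
For $\tau=\pi$ this equals $\pi\sqrt{h^2+(A+B)^2}$. Otherwise the minimum is attained at a root of the quartic $\tau^2(h-s)^2(s^2+B^2)-(2\pi-\tau)^2s^2\big((h-s)^2+A^2\big)$.
\end{proposition}

\begin{proof}
The trace norm of a Hermitian $2\times2$ matrix is the larger of $|\Tr|$ and the gap between its eigenvalues. Put $s=z_2-z_1$ and $t=z_1+z_2$, and call $p,q$ the two square roots in \eqref{snellf}. The two norms in \eqref{puref} are $\max(|t+1|,p)$ and $\max(|t|,q)$. Since $|\sin(\phi+\theta)|+|\sin\phi|\geq|\sin\theta|$, we have $A+B\geq2r_1r_2$, and so
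\[
p+q\geq\sqrt{h^2+(A+B)^2}\geq1 .
\]
Hence for each $s$ there is a $t$ with $|t+1|\leq p$ and $|t|\leq q$, which proves \eqref{snellf}. For $\tau=\pi$, some $s$ makes the first inequality of the last display an equality. The quartic is obtained by squaring the stationarity condition. It also vanishes at the possible corners, $s=0$ if $B=0$ and $s=h$ if $A=0$.
\end{proof}

\subsection{Discussion}

\subsubsection*{A law of refraction}

Formula \eqref{snellf} is Fermat's principle for a ray crossing two media of indices $\tau$ and $2\pi-\tau$. By Legendre duality its value is
\[
\max_{|\Delta|\leq\min(\tau,2\pi-\tau)}\Big\{h\Delta+A\sqrt{\tau^2-\Delta^2}+B\sqrt{(2\pi-\tau)^2-\Delta^2}\Big\}.
\]
The expression in braces is $H_\xi(0,\Delta)$ in the notation of \cite{M08}. Corollary 4.6 there leaves two sides of the triangle as candidates for the maximum of $H_\xi(T,\Delta)$. We see that the side $T=0$ always attains it.

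\subsubsection*{How far can the two distances agree?}

It is argued in \cite[\S2.3]{M08} that $d=d_H$ should fail once a minimal horizontal path passes more than about $n^2$ times over one point. On the circle the threshold is linear in $n$.

\begin{proposition}
If $d(v,q)=d_H(v,q)<\infty$, then this common value is at most $\pi m$. For every $m$ the value $\pi m$ occurs.
\end{proposition}

\begin{proof}
Reversing the orientation if necessary, we have $q=T_sv$ with $s=d_H(v,q)$. Let $a$ attain $d(v,q)$ and let $g$ be the compression of $\dot a$ to $V$. From $\int_0^s\langle v,gv\rangle=s$ and $\norm g\leq1$ we get $gv=v$ almost everywhere on $[0,s]$.

Put $s'=\min(s,2\pi m)$. For $t\in(0,2\pi)$ let $k(t)\leq m$ be the number of integers $j\geq0$ with $t+2\pi j\leq s'$. By \eqref{twist}, for almost every $t$ the contraction $g(t)$ fixes the independent vectors $U^jv$, $0\leq j<k(t)$. Hence $\Tr g(t)\geq2k(t)-m$. But $\int_0^{2\pi}\Tr g=0$ by \eqref{twist}, and $\int_0^{2\pi}k=s'$. So $s'\leq\pi m$, and therefore $s=s'$.

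For sharpness, let $Uv_j=v_{j+1}$ for an orthonormal basis $(v_j)_{j\in\mathbb Z/m}$. Take $v=v_0$ and $a(t)=\sum_j\operatorname{dist}(t+2\pi j,2\pi m\mathbb Z)\,v_jv_j^*$. This element satisfies \eqref{twist} and shows that $d(v,T_{\pi m}v)\geq\pi m$.
\end{proof}

\section{Spectral distance on a $\cc P^{n-1}$ fiber}

For a real symmetric $m\times m$ matrix $S$, let $N(S)=\min_z\norm{S+\diag z}_1$. By proposition \ref{pure},
\begin{equation}\label{fiber}
d(v,w)=2\pi N(S).
\end{equation}
Let $\mathcal G$ be the set of real symmetric $\Gamma$ with zero diagonal and $\norm\Gamma\leq1$. The duality between quotients and annihilators gives
\begin{equation}\label{dual}
N(S)=\max_{\Gamma\in\mathcal G}\Tr(S\Gamma).
\end{equation}
If $z$ and $\Gamma$ are optimal, then $\Tr((S+\diag z)\Gamma)=\norm{S+\diag z}_1$. So $\Gamma$ acts as $+1$ on the positive spectral subspace of $S+\diag z$, and as $-1$ on the negative one.

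The value found in the next lemma is that of the modified trace distance of coherence, computed by Johnston, Li and Plosker \cite{JLP}. There the subtracted diagonal matrix is required to be nonnegative, so we include a proof.

\begin{lemma}\label{rankone}
Let $b\in\rr^m$ be a unit vector and $p=\max_jb_j^2$. Then $N(bb^T)=1$ if $p\leq\frac12$, and $N(bb^T)=2\sqrt{p(1-p)}$ otherwise.
\end{lemma}

\begin{proof}
We may assume that all $b_j>0$, by changing signs and by continuity. Suppose $p\leq\frac12$. Cut $\rr/\mathbb Z$ into arcs $I_j$ of lengths $b_j^2$, and put $\Gamma_{jl}=|I_j\cap(I_l+\frac12)|/(b_jb_l)$. This matrix is symmetric, has zero diagonal and fixes $b$. It is conjugate, by $\diag b$, to a stochastic matrix. So $\Gamma\in\mathcal G$, and $N(bb^T)\geq1=\norm{bb^T}_1$.

If $p>\frac12$, write $b=\sqrt p\,e_1+\sqrt{1-p}\,u$, after reordering, with $u\perp e_1$ a unit vector. The matrix $\Gamma=e_1u^T+ue_1^T$ gives the lower bound. The upper bound is $\norm{bb^T-(2p-1)e_1e_1^T}_1=2\sqrt{p(1-p)}$.
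\end{proof}

In particular this gives the distance covered by one turn around the circle, in every rank: $d(v,Uv)=2\pi N(rr^T)$, where $r=(r_j)$.

\begin{proposition}\label{three}
Let $m=3$ and let $s_1\geq s_2\geq s_3$ be the moduli of $S_{12},S_{13},S_{23}$. Then
\[
d(v,w)=\begin{cases}2\pi\Big(\dfrac{s_1s_2}{s_3}+\dfrac{s_1s_3}{s_2}+\dfrac{s_2s_3}{s_1}\Big)&\text{if }s_3>0\text{ and }s_3^{-2}\leq s_1^{-2}+s_2^{-2},\\[3mm]
4\pi\sqrt{s_1^2+s_2^2}&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
If $s_3>0$, then $\pm S$ is the off-diagonal part of $bb^T$, where the $b_j^2$ are the three fractions above in some order. Apply lemma \ref{rankone} to $b/|b|$. The case $s_3=0$ follows by continuity.
\end{proof}

We now compare with \cite[Prop.~5.2]{M08}. In the notation of that paper, $R_j=2r_j^2$, $\theta_j=\pi\omega_j$, $\phi_j=k\pi\omega_j+\varphi_j/2$ and $S_k=2S$. The value stated there for $d(v,w)$ is thus $2\pi\norm S_1$.

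\begin{proposition}\label{correct}
For $m\geq2$,
\begin{equation}\label{ratio}
\frac m{2(m-1)}\;2\pi\norm S_1\leq d(v,w)\leq2\pi\norm S_1 ,
\end{equation}
and both constants are optimal for every $m$. If $m$ is odd, the second inequality is strict for almost all $w$.
\end{proposition}

\begin{proof}
The upper bound is the choice $z=0$. The lower bound is the averaging argument of \cite{BCD}. Let $W=\diag(e^{2\pi ij/m})$ and $Z=S+\diag z$. Then
\[
S=\Big(1-\frac1m\Big)Z-\frac1m\sum_{k=1}^{m-1}W^kZW^{-k},
\]
so $\norm S_1\leq2(1-\frac1m)\norm Z_1$.

Take $r_j^2=1/m$ and $w=Uv$, that is $\phi_j=\theta_j$. Then $S=rr^T-\frac1m$ has $\norm S_1=2(m-1)/m$, while $N(S)=1$ by lemma \ref{rankone}. So the lower bound is attained. If $\phi_2=\dots=\phi_m\neq\phi_1$ modulo $\pi$, then $S=e_1u^T+ue_1^T$ with $0\neq u\perp e_1$. In this case $\Gamma=S/|u|$ shows that the upper bound is attained.

If $S$ is invertible and $z=0$ is optimal, the optimal $\Gamma$ is $\operatorname{sign}S$. For odd $m$ its trace is odd, so it is not in $\mathcal G$. Finally, $\det S$ is analytic in $\phi$ and nonzero at $\phi=\theta$, so $S$ is invertible almost everywhere.
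\end{proof}

So \cite[Prop.~5.2]{M08} is right for $n=2$ and fails for every $n\geq3$. The failure can be seen without our formula. For $n=3$, $r_j^2=\frac13$ and $w=Uv$, the stated value is $8\pi/3$, whereas $d\leq d_H=2\pi$. The proof given there uses $\operatorname{sign}S$ as the derivative of a test element with zero diagonal, and $\operatorname{sign}S$ need not have zero diagonal.

\section{Is there a closed formula?}

For a subfield $k\subset\cc$, let $k\rad$ be the smallest subfield of $\cc$ that contains $k$ and is closed under extraction of roots. Call the distance \eqref{puref} \emph{radical} if $d/2\pi\in k\rad$, where $k$ is generated by the data $r_j$, $e^{i\theta_j}$, $e^{i\phi_j}$ and $\tau/2\pi$. A formula built from the data with field operations, roots, absolute values and case distinctions would make the distance radical. An obstruction of this kind is known for a commutative space with four points \cite{IKM}.

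\begin{proposition}\label{galois}
In rank $n$, all finite distances between pure states are radical, for all connections, if and only if $n\leq2$. All those between states of one fiber are radical if and only if $n\leq3$.
\end{proposition}

The positive statements follow from propositions \ref{snell} and \ref{three}. Adding a direct summand to $E$ does not change \eqref{puref}. It therefore remains to give one example with $m=4$ and $\tau=0$, and one with $m=3$. Both use the following classical fact.

\begin{lemma}\label{kron}
Let $k\subset\rr$. Let $g\in k[y]$ be irreducible of odd prime degree $\ell$, with at least two real roots and at least one non-real root. If $g(y_0)=0$ and $f\in k(y)$ is nonconstant of degree less than $\ell$, then $f(y_0)\notin k\rad$.
\end{lemma}

\begin{proof}
If $f(y_0)\in k$, then $f$ takes this value at all $\ell$ roots of $g$, which is impossible. As $\ell$ is prime, $k(f(y_0))=k(y_0)$. So $f(y_0)\in k\rad$ would make $g$ solvable. By Galois' theorem, the splitting field of a solvable irreducible polynomial of prime degree is generated by any two of its roots. All roots of $g$ would then be real.
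\end{proof}

\subsection{One fiber, $n=4$}

Let $K$ be a transcendental number close to $4$. Define $\rho>1$ by $\rho+\rho^{-1}=K$, and put $\alpha=\sqrt{8\rho}$. Take
\[
\theta=\Big(0,\frac\pi2,\frac\pi4,\frac{3\pi}4\Big),\qquad r_je^{i\phi_j}=\frac{\eta_j}{|\eta|},\qquad\eta=\Big(\alpha-i\rho,\ i,\ \frac1{\sqrt2},\ 1\Big).
\]
The data lie in $\qq(K)\rad$, and \eqref{S} gives
\[
S_0:=|\eta|^2S=\begin{pmatrix}0&\alpha&\rho&\sqrt2\rho\\ \alpha&0&1&-\sqrt2\\ \rho&1&0&0\\ \sqrt2\rho&-\sqrt2&0&0\end{pmatrix}.
\]
Let $Z=S_0+\diag z$ and $\Gamma\in\mathcal G$ be optimal for $N(S_0)$.

\medskip\noindent\emph{Step 1: $Z$ does not have two nonzero eigenvalues of the same sign.}
Otherwise $1$ or $-1$ is a multiple eigenvalue of the traceless contraction $\Gamma$, and so $\Gamma^2=1$. The diagonal entries of this identity give $|\Gamma_{ij}|=|\Gamma_{kl}|$ whenever $\{i,j,k,l\}=\{1,2,3,4\}$. Put $t_{ijk}=\Gamma_{ij}\Gamma_{jk}\Gamma_{ki}$. The off-diagonal entries give $t_{123}=-t_{124}=t_{134}=-t_{123}$, so $t_{123}=0$. Hence $\Gamma$ is block off-diagonal for a splitting of the indices into two pairs.

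It follows that $N(S_0)\leq2\norm C_1$, where $C$ is the corresponding off-diagonal block of $S_0$. For the three splittings, $\norm C_1^2=\Tr C^TC+2|\det C|$ equals
\[
3\rho^2+3+4\sqrt2\rho,\qquad8\rho+(\sqrt2\rho+1)^2,\qquad8\rho+(\rho+\sqrt2)^2 .
\]
At $K=4$ all three are less than $70$. But test matrices supported on the first row and column give $N(S_0)^2/4\geq8\rho+3\rho^2$, which exceeds $71$ at $K=4$. This is a contradiction for $K$ near $4$.

\medskip\noindent\emph{Step 2: reduction to one variable.}
By step 1, $Z$ has rank at most two. Its last two columns $c_3,c_4$ are independent, so they span its range. As $Z$ is symmetric, the principal block $\diag(z_3,z_4)$ is then invertible, and
\[
Z=c_3c_3^T/z_3+c_4c_4^T/z_4 .
\]
Step 1 also gives $z_3z_4<0$. Put $X=\rho/(\alpha z_3)$ and $Y=-2\rho/(\alpha z_4)$. The condition $Z_{12}=\alpha$ reads $X+Y=1$, so $0<X<1$. Conversely, every such $X$ gives a matrix of the form $S_0+\diag z$. Using $\norm{pp^T-qq^T}_1^2=(|p|^2+|q|^2)^2-4(p\cdot q)^2$, we get
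\[
N(S_0)^2=\alpha^2\min_{0<X<1}f,\qquad f=\Big(K+\frac1{8X}+\frac1{4Y}\Big)^2-4(K^2-4)XY .
\]
In the variable $u=X/Y$, the function $f\in\qq(K)(u)$ has degree $6$. The minimum is attained at a critical point, that is at a root of
\[
g(u)=(1+u)^3\big(2u^2+(8K+3)u+1\big)(2u^2-1)-128(K^2-4)(1-u)u^3 .
\]

\noindent\emph{Step 3: the polynomial $g$.}
View $g$ in $\qq[u,K]$, where it is quadratic in $K$. A factor independent of $K$ would divide $(1-u)u^3$, but $g(0)$ and $g(1)$ are nonzero. Two factors linear in $K$ would give rational roots to $g(-\frac12)=24K^2+K/4-96$, whose discriminant $(384^2+1)/16$ is not a square. So $g$ is irreducible of degree $7$ over $\qq(K)$.

Since $g(0)<0<g(\pm1)$, it has two real roots. At $K=4$ we have $g=4u^7+82u^6+222u^5+1715u^4+\cdots$, and $222^2<82\cdot1715$. By Newton's inequalities, $g$ has a non-real root for $K$ near $4$. Lemma \ref{kron} gives $N(S_0)\notin\qq(K)\rad$, so this distance is not radical.

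\subsection{Two fibers, $n=3$}

Let $r=\big(\frac1{\sqrt8},\frac{\sqrt6+1}4,\frac{\sqrt6-1}4\big)$. For small $\epsilon>0$ take
\[
\theta=\Big(0,\frac\pi2,\frac\pi2+\arcsin(4\sqrt3\,\epsilon)\Big),\qquad
\phi=\Big(0,\arcsin\frac\epsilon{r_1r_2},-\arcsin\frac{\epsilon\sin\theta_3}{r_1r_3}\Big),
\]
and define $\tau$ by $\tau/(2\pi-\tau)=\frac{32}3\epsilon^2$. The data lie in $\qq(\epsilon)\rad$. We have $S_{12}=-S_{13}=\epsilon$, and $c:=-S_{23}\to\frac12$ as $\epsilon\to0$. Also $S'_{jl}=r_jr_l\cos\phi_{jl}+S_{jl}\cos\theta_{jl}$, so $S'+\diag(r_j^2)-S\to rr^T$. With $Z=S+\diag z$, formula \eqref{puref} becomes
\[
\frac d{2\pi-\tau}=\min_z\Big\{\norm Z_1+\frac{32}3\epsilon^2\,\norm{Z+rr^T+o(1)}_1\Big\},
\]
where the $o(1)$ does not depend on $z$. In the basis $e_1$, $(e_2-e_3)/\sqrt2$, $(e_2+e_3)/\sqrt2$ we have
\[
Z=\begin{pmatrix}z_1&\sqrt2\epsilon&0\\ \sqrt2\epsilon&t&b\\0&b&t-2c\end{pmatrix},\qquad r=\Big(\frac1{\sqrt8},\frac1{\sqrt8},\frac{\sqrt3}2\Big),
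\]
with $z_1,t,b$ free. Put $X_t=\diag(0,t,t-1)+rr^T$ and $\Phi(\epsilon)=\epsilon^{-2}\big(\frac d{2\pi-\tau}-2c\big)$.

\medskip\noindent\emph{Step 1: the limit.} We claim that
\begin{equation}\label{gamma}
\lim_{\epsilon\to0}\Phi(\epsilon)=\gamma:=\inf_{0<t<1}\Big\{\frac2t+\frac{32}3\norm{X_t}_1\Big\}.
\end{equation}
For fixed $t\in(0,1)$ and small $\epsilon$, the choice $b=0$, $z_1=2\epsilon^2/t$ gives $\norm Z_1=2c+2\epsilon^2/t$. Hence $\limsup\Phi\leq\gamma$.

Minimizers therefore satisfy $\norm Z_1\leq1+o(1)$. Any limit point of them satisfies $|z_1|+\max(|2t-1|,\sqrt{1+4b^2})\leq1$, so it has $z_1=b=0$ and $0\leq t\leq1$. Let $\lambda$ be the top eigenvalue of the upper left $2\times2$ block of $Z$, so that $(\lambda-z_1)(\lambda-t)=2\epsilon^2$. The trace norm is at least the spread of the spectrum, whence
\[
\norm Z_1\geq\lambda-(t-2c)=2c+\frac{2\epsilon^2}{\lambda-z_1}.
\]
Along a convergent sequence of minimizers, $\lambda-z_1>0$ tends to the limit of $t$. This gives $\liminf\Phi\geq\gamma$.

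\medskip\noindent\emph{Step 2: $\gamma\notin\qq\rad$.}
For $0<t<1$, interlacing shows that $X_t$ has exactly one negative eigenvalue $-x\in(t-1,0)$. As $\Tr X_t=2t$, we have $y:=\norm{X_t}_1=2(t+x)<2$. The eigenvalue equation is
\[
1+\frac1{8x}+\frac1{4y}+\frac3{2(y-2)}=0,\qquad\text{that is}\qquad t=\frac{2y(y^2-1)}{4y^2-y-2}.
\]
Moreover $\norm{X_0}_1=1$ and $\norm{X_1}_1=2$. By continuity $y$ ranges over $(1,2)$, and
\[
\gamma=\inf_{1<y<2}f(y),\qquad f(y)=\frac2y+\frac1{2(y-1)}+\frac3{2(y+1)}+\frac{32}3y .
\]
Since $f'(2)>0$, the infimum is attained at a solution of
\begin{equation}\label{sec}
\frac4{y^2}+\frac1{(y-1)^2}+\frac3{(y+1)^2}=\frac{64}3 .
\end{equation}
This equation is equivalent to $(2y-1)g(y)=0$, where
\[
g(y)=8y^5+4y^4-17y^3-7y^2+6y+3 .
\]
The polynomial $g$ is irreducible modulo $5$: it has no root in $\mathbb F_5$, and none of the ten irreducible monic quadratics divides it.

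Equation \eqref{sec} has one solution in each of $(-\infty,-1)$ and $(1,\infty)$. It has none in $(-1,0)$, where the left side is at least $24$. By convexity it has at most two in $(0,1)$, and one of them is $\frac12$. So $g$ has at least two and at most three real roots. Since $f$ has degree $4$, lemma \ref{kron} gives $\gamma\notin\qq\rad$.

\medskip\noindent\emph{Step 3: back to $\epsilon>0$.}
By the Tarski--Seidenberg theorem, $\Phi$ is a semialgebraic function defined over $\qq$. On some interval $(0,\epsilon_0)$ it is therefore a root of an irreducible $Q\in\qq(\epsilon)[y]$, and it is given by a convergent Puiseux series \cite{BCR}. By \eqref{gamma}, the constant term of this series is $\gamma$.

Suppose the distance were radical for one transcendental $\epsilon\in(0,\epsilon_0)$. Then $Q$ would be solvable over $\qq(\epsilon)$. The Puiseux series with coefficients in $\qq\rad$ form a field that contains $\qq(\epsilon)$ and is closed under extraction of roots, so $Q$ would split in it. This would give $\gamma\in\qq\rad$, contradicting step 2. The proof of proposition \ref{galois} is complete.\hfill$\blacksquare$

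\section{Conclusion and outlook}

Three points summarize the picture.

-- On the circle, \eqref{mainf} and \eqref{puref} give the distance with no restriction on the rank, the connection or the states. For pure states one minimizes an explicit convex function of at most $n$ variables. This can be done by radicals exactly for $n\leq2$, or for $n\leq3$ on one fiber.

-- The trace formula on a fiber survives as an upper bound, and it exceeds the distance by a factor of at most $2(1-1/n)$.

-- On any compact base, the components of $d$ depend on the algebra spanned by the holonomy, whereas those of $d_H$ depend on the holonomy group itself. The second distance is recovered from the first in the limit of high symmetric powers.

\smallskip
In dimension at least two we have determined $d$ only up to Lipschitz equivalence. Divergence-free flows then form an infinite dimensional space, and the reduction of section 4 does not apply. The exact distance on a torus remains open, as does the question raised in \cite{M08} about self-intersections of minimal horizontal curves.

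\end{document}
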